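\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[DAHA of higher rank and orthogonal polynomials on the torus]{Double affine Hecke algebras of higher rank and orthogonal polynomials on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CMV basis on the unit circle has an analog for every affine Hecke algebra, in which monomials are orthogonalized along the Bruhat order. In rank 1 this basis always exists and its Verblunsky coefficients are arbitrary. The inner products that admit such a basis are classified here for all irreducible root systems of rank at least 3. Apart from explicit exceptions, the basis consists of nonsymmetric Macdonald--Koornwinder or Heckman--Opdam polynomials, so that the double affine Hecke algebra is a consequence of orthogonality. The exceptions are product measures, sieved measures, and a family of measures on products of arcs with arbitrarily many parameters.
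\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the multivariate counterparts of the CMV bases of orthogonal polynomials on the unit circle (OPUC), and to explain how they are tied to double affine Hecke algebras (DAHA). We recall the one-variable situation and introduce the algebra before stating the results.

Take a measure on the unit circle which has infinite support and is invariant under $z\to1/z$, and orthogonalize $1,z,z^{-1},z^2,\dots$. In the resulting basis the involutions $f(z)\to f(1/z)$ and $f(z)\to zf(1/z)$ split into blocks of size at most two \cite{CMV}, \cite{Simon}. The blocks are described by the Verblunsky coefficients, which form an arbitrary sequence in $(-1,1)$. Tsujimoto, Vinet and Zhedanov \cite{TVZ} extended this pair of involutions to a tridiagonal representation of the DAHA of type $(C_1^\vee,C_1)$ and arrived at circle analogs of the Askey--Wilson polynomials. They asked what the multivariate generalizations of this construction are, and how it is related to the nonsymmetric Askey--Wilson polynomials.

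The two involutions generate the affine Weyl group of rank 1, and the above order of the monomials is its Bruhat order. Let now $W$ be an affine Weyl group of rank $n$ with simple reflections $s_0,\dots,s_n$, and let $W_0$ be generated by $s_1,\dots,s_n$. Choose numbers $t_i>0$, equal for conjugate reflections. The affine Hecke algebra $H$ has generators $T_0,\dots,T_n$ such that:

\medskip
(i) $(T_i-t_i^{1/2})(T_i+t_i^{-1/2})=0$;

\smallskip
(ii) the $T_i$ obey the braid relations of $W$.

\medskip\noindent
As in \cite{TVZ}, we pass to involutions $R_i$ by writing
\be
T_i=\sigma_i(R_i+\eps_i),\qquad \sigma_i=\frac{t_i^{1/2}+t_i^{-1/2}}2,\qquad \eps_i=\frac{t_i-1}{t_i+1},\qquad R_i^2=1 .
\ee
Let $M$ be the $H$-module generated by a vector $\one$ subject only to $R_1\one=\dots=R_n\one=\one$. It is a space of Laurent polynomials in $n$ variables. Let $W^+$ be the set of shortest representatives of the cosets $wW_0$. A basis of $M$ is formed by
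\[
m_w=(R_{i_1}+\eps_{i_1})\cdots(R_{i_l}+\eps_{i_l})\one,\qquad w=s_{i_1}\cdots s_{i_l}\in W^+ \ \text{(reduced)}.
\]
A positive definite inner product on $M$ with $\|\one\|=1$ is called \emph{invariant} if all the $R_i$ are symmetric. A \emph{CMV basis} is an orthogonal basis of the form
\be\label{tri}
E_w=m_w+\sum_{v<w}c_{wv}m_v,\qquad w\in W^+,
\ee
where $<$ is the Bruhat order. When all $t_i=1$ the $m_w$ are the monomials. The invariant inner products are then those of the $W_0$-invariant probability measures on the torus that are not carried by the zeros of a nonzero Laurent polynomial.

For $n\ge2$ the order is only partial, and the conditions on the $E_w$ are overdetermined. It is a central fact in the theories of Heckman--Opdam, Macdonald and Koornwinder that triangular orthogonal bases exist nonetheless for special weights \cite{Opdam}, \cite{Mac}, \cite{Koo}, \cite{Sahi}, \cite{DLM}. The reason is the presence of commuting difference or differential operators, which come from a DAHA or its degeneration. Our goal is the converse. We assume only that a CMV basis exists, with no eigenvalue equation and no hypothesis on the form of the measure. The outcome is as follows; in type $C_n$ we write $t=t_1=\dots=t_{n-1}$.

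\medskip
(i) In type $C_n$ with $n\ge3$ and $t\ne1$, a CMV basis consists of nonsymmetric Koornwinder polynomials, possibly with a vanishing parameter. The base $q$ and the DAHA of type $(C_n^\vee,C_n)$ are recovered from the inner product (Theorems \ref{thK} and \ref{thD}).

\smallskip
(ii) In type $C_n$ with $n\ge3$ and $t=1$, the measure is either a product or belongs to one explicit family indexed by a period $N$. The case $N=1$ is the Heckman--Opdam measure of type $BC_n$. For general $N$ there are $N+2$ parameters and the support is a product of unions of arcs (Theorem \ref{thT}).

\smallskip
(iii) Type $B_n$ reduces to type $C_n$. For the remaining root systems of rank at least 3, and for $A_2$, one finds only the nonsymmetric Macdonald polynomials and the sieved Heckman--Opdam polynomials (Theorem \ref{thO}).

\medskip
Several ingredients come from earlier work. The recursion that we obtain is, in the known cases, the method of intertwiners \cite{Cher}, \cite{Sahi}, \cite{Sahi2}. Representations by $2\times2$ blocks on a Coxeter graph were studied in \cite{Ram} and \cite{ABR}. In particular, \cite{ABR} shows that for simply laced groups nonvanishing diagonal entries are governed by a linear functional; the first step of our solution is a version of that argument. Positive inner products for nonsymmetric polynomials appear in \cite{KB} in rank 1 and in \cite{Dunkl} in type $A$. The Jacobi OPUC were matched with the nonsymmetric Jacobi polynomials in \cite{VZ}. A block CMV formalism for general measures on the torus is developed in \cite{AM}, and Kerov \cite{Kerov} studied the place of Macdonald's scalar product among multiplicative scalar products on symmetric functions. We are not aware of an earlier classification of the kind given here.

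The paper is arranged as follows. Section 2 reduces the problem to quadratic equations for Verblunsky coefficients attached to the walls of $W$. Section 3 solves them in type $C_n$ for $t\ne1$, and Section 4 derives the DAHA. Section 5 treats the measures on the torus and Section 6 the other root systems. Section 7 comments on ranks 1 and 2, and Section 8 contains a summary and open questions.

\section{Basic relations}

Let $\Sigma$ be a reduced irreducible root system of rank $n$, other than $G_2$, viewed as a set of linear forms on $\mathbb R^n$. Its simple roots are $\alpha_1,\dots,\alpha_n$. The group $W=\Lambda\rtimes W_0$ is generated by the reflections in the \emph{walls} $\alpha=m$, where $\alpha>0$ and $m\in\mathbb Z$; here $\Lambda$ is the coroot lattice. A wall inherits the parameters $t_i,\eps_i$ from any $s_i$ conjugate to its reflection.

Let $\cA$ be the fundamental alcove. The alcoves $\cA_w=w^{-1}\cA$ with $w\in W^+$ are those of the dominant chamber. For a simple reflection $s$, the alcoves $\cA_w$ and $\cA_{sw}$ share a facet. If this facet is on the boundary of the chamber, then $R_sm_w=m_w$. Otherwise $R_s$ preserves the plane spanned by $m_w,m_{sw}$, and $R_sm_w=m_{sw}-\eps_sm_w$ when $sw>w$.

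Suppose that a CMV basis exists. Let $s*w$ be the larger of $w,sw$ if $sw\in W^+$, and $w$ otherwise. By the lifting property of the Bruhat order, $v\le w$ implies $s*v\le s*w$. Hence $R_sE_w$ is a combination of the $E_v$ with $v\le s*w$. If $\langle R_sE_w,E_v\rangle\neq0$, the symmetry of $R_s$ gives both $v\le s*w$ and $w\le s*v$. Then $s*v=s*w$, that is, $v\in\{w,sw\}$. Comparing leading terms, we find $R_sE_w=E_w$ if $sw\notin W^+$, while for $w<sw\in W^+$
\be\label{rec}
E_{sw}=(R_s-a)E_w,\qquad (R_s+a)E_{sw}=(1-a^2)E_w,\qquad \|E_{sw}\|^2=(1-a^2)\|E_w\|^2
\ee
with some $a\in(-1,1)$. The block structure known on the circle is thus automatic. Conversely, an orthogonal family that starts from $\one$ and obeys the first relation in \eqref{rec} has the form \eqref{tri}, by induction on the length.

We call $\langle R_sE_w,E_w\rangle/\|E_w\|^2$ the \emph{coefficient of the step} from $\cA_w$ to $\cA_{sw}$. It changes sign when the step is reversed, and it equals $1$ for a step out of the chamber.

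The braid relations constrain these coefficients. Let $R,R'$ be the involutions of two simple reflections whose product has order $h\in\{2,3,4\}$, and let $\eps,\eps'$ be their parameters. Put
\[
\Phi(a_1,\dots,a_h)=\cdots(R-a_3)(R'-a_2)(R-a_1)\qquad(h\text{ factors}),
\]
and define $\Phi'$ by exchanging $R$ and $R'$. Expanding, and using only $R^2=R'^2=1$, one obtains
\be\label{YB}
\Phi(a_1,\dots,a_h)-\Phi'(a_h,\dots,a_1)=\mathcal B+F\,\mathcal K ,
\ee
\be\label{F}
F=a_1a_2+\dots+a_{h-1}a_h-a_ha_1-(h-2)\eps\eps'.
\ee
Here $\mathcal K=0,\ R-R',\ R'R-RR'$ for $h=2,3,4$ respectively. The operator $\mathcal B$ does not depend on the $a_j$, and $\mathcal B=0$ is the braid relation, as is seen by setting the $a_j$ alternately equal to $-\eps$ and $-\eps'$. Note that $F$ is unchanged by reversal and by the shift $(a_1,\dots,a_h)\to(a_2,\dots,a_h,-a_1)$.

Consider first a face of codimension two inside the chamber. It is surrounded by $2h$ alcoves. By \eqref{rec}, any one $E$ of the corresponding vectors generates the span of all of them under the algebra generated by $R,R'$. This algebra has dimension $2h$, so none of its nonzero elements annihilates $E$.

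Let $a_j$ and $a'_j$ be the coefficients along the two galleries that lead to the opposite alcove. The vectors $\Phi(a_1,\dots,a_h)E$ and $\Phi'(a'_1,\dots,a'_h)E$ are nonzero and proportional, so the two operators are proportional. The two alternating words of length $h$ in $R,R'$ agree modulo words of length $h-2$. The operators are therefore equal, and their terms of length $h-1$ give $a_1=a'_h$. Since the starting alcove is arbitrary, opposite facets around the face carry the same coefficient. Now \eqref{YB} gives $F=0$.

The part of a wall inside the chamber is convex, so any two of its facets are joined through such faces. The coefficient of a step thus depends only on the wall and on the direction. We write $a(\alpha,m)$ for its value in the direction of increasing $\alpha$. Accordingly we set
\be\label{bd}
a(\alpha_i,0)=-1,\qquad i=1,\dots,n .
\ee

Consider next a face that lies in exactly one wall of the chamber. The $h$ dominant alcoves around it form a gallery. Let $E$ correspond to one end, with $RE=E$. Let $a_h,\dots,a_2$ be the successive coefficients along the gallery, and put $a_1=1$. Both terms on the left of \eqref{YB} annihilate $E$, whereas $\mathcal KE\neq0$ for $h\ge3$. Again $F=0$.

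We call these two kinds of faces \emph{admissible}. List the $h$ walls through an admissible face in the angular order of their positive roots, and let $a_1,\dots,a_h$ be their coefficients. For $h=2$ there is no condition, and otherwise
\be\label{W3}
a_2(a_1+a_3)=a_1a_3+\eps^2\qquad(h=3),
\ee
\be\label{W4}
a_3(a_2+a_4)+a_1(a_2-a_4)=2\eps\eps'\qquad(h=4).
\ee
A \emph{Verblunsky array} is a collection of numbers $a(\alpha,m)\in(-1,1)$, $\alpha>0$, $m\ge1$, which together with \eqref{bd} satisfies these \emph{wall equations} at all admissible faces.

Conversely, let an array be given. On a space with orthonormal basis $e_w$, $w\in W^+$, define symmetric involutions by $R_se_w=a\,e_w+\sqrt{1-a^2}\,e_{sw}$, where $a$ is the coefficient of the step. Around an interior face, both terms on the left of \eqref{YB} send $e_w$ to the same multiple of the opposite vector. Around a face in one wall of the chamber both annihilate $e_w$, since both galleries leave the chamber. In either case $\mathcal Be_w=0$. A face in two walls of the chamber bounds a single dominant alcove, on which $R=R'=1$.

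We therefore have an $H$-module. The map from $M$ that sends $\one$ to the vector of $\cA$ is triangular with nonzero diagonal, so it is an isomorphism, and the $e_w$ are multiples of a CMV basis. This proves an extension of Verblunsky's theorem.

\begin{theorem}\label{thV}
The invariant inner products that admit a CMV basis are in bijection with the Verblunsky arrays. The basis is generated by \eqref{rec}, and $\|E_w\|^2$ is the product of the numbers $1-a(\alpha,m)^2$ over the walls that separate $\cA_w$ from $\cA$.
\end{theorem}

Replacing every $t_i$ by $1/t_i$ changes the signs of all $\eps_i$ and leaves the wall equations as they are. We refer to this symmetry as \emph{inversion}.

\section{Solution of the wall equations in type $C_n$}

Take as positive roots the forms $x_i$ and $(x_i\pm x_j)/2$, $i<j$. The chamber is $x_1>\dots>x_n>0$, and $s_0$ is the reflection in $x_1=1$. We denote the coefficients of the walls
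\[
x_i=p,\qquad x_i+x_j=2m,\qquad x_i-x_j=2m
\]
by $A_i(p)$, $C_{ij}(m)$, $D_{ij}(m)$. The last two kinds of walls have parameter $\eps=(t-1)/(t+1)$. The first has parameter $\eps_{[p]}$, where $[p]=n$ for even $p$ and $[p]=0$ for odd $p$. Equation \eqref{W4} becomes
\be\label{B}
C_{ij}\big(\tfrac{p+r}2\big)\big(A_i(p)+A_j(r)\big)+D_{ij}\big(\tfrac{p-r}2\big)\big(A_i(p)-A_j(r)\big)=2\eps\,\eps_{[p]} .
\ee
It holds for $i<j$ and $p\equiv r \pmod 2$ in three cases: $p>r>0$; $p=r>0$ with $j=i+1$; and $p>r=0$ with $j=n$.

In this section $n\ge3$ and $t\neq1$. We write each coefficient $C$ or $D$ as
\be\label{u}
a=\eps\,\frac{1+u}{1-u},\qquad u\in\mathbb R\cup\{\infty\},\quad u\ne1 .
\ee
The values $a=-1$ and $a=1$ correspond to $u=t$ and $u=1/t$. These two values of $u$ cannot occur for $m\ge1$. Equation \eqref{W3} is equivalent to
\[
(a_2-\eps)(a_1+\eps)(a_3+\eps)=(a_2+\eps)(a_1-\eps)(a_3-\eps).
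\]
This says that $u_2=u_1u_3$, unless $\{u_1,u_3\}=\{0,\infty\}$, in which case there is no condition.

The faces $\{\alpha_i=0,\ \alpha=m\}$ with $h=3$ are admissible and give $u(\alpha+\alpha_i,m)=t\,u(\alpha,m)$. These steps connect all the roots $(x_i-x_j)/2$, and also all the roots $(x_i+x_j)/2$. Hence $D_{ij}(m)$ and $C_{ij}(m)$ have
\[
u=t^{j-i}d_m\qquad\text{and}\qquad u=t^{2n-i-j}c_m
\]
for two sequences $d_m,c_m$. The faces $\{x_1-x_2=2l,\ x_2\mp x_3=2m\}$ with $l,m\ge1$ meet the open chamber and give
\be\label{dc}
d_{l+m}=d_ld_m,\qquad c_{l+m}=d_lc_m .
\ee
Thus $d_m=q^m$ for some $q\in\mathbb R\cup\{\infty\}$. We have $q\ne\pm1$, because $D_{12}(2)\ne-1$. Inversion replaces $q$ by $1/q$, so we may assume that $-1<q<1$.

We claim that $g=c_1$ is finite. If $C_{n-1,n}(m)=-\eps$, then \eqref{B} with $p=2m$, $r=0$ reads
\[
A_{n-1}(2m)\big(D_{n-1,n}(m)-\eps\big)+D_{n-1,n}(m)+\eps=2\eps\eps_n .
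\]
Suppose that $c_1=\infty$. If $q=0$, take $m=1$. If $q\ne0$, all $c_m$ are infinite and we let $m\to\infty$. Either way $\eps_n=1$, which is false. So $c_m=gq^{m-1}$, with $0^0=1$, and
\be\label{CD}
D_{ij}(m)=\eps\,\frac{1+t^{j-i}q^m}{1-t^{j-i}q^m},\qquad
C_{ij}(m)=\eps\,\frac{1+t^{2n-i-j}gq^{m-1}}{1-t^{2n-i-j}gq^{m-1}} .
\ee
The excluded values of $u$ for $C_{i,i+1}(p)$, $1\le i<n$, show that
\be\label{nz}
t^{2n-2i}gq^{p-1}\ne1,\qquad 1\le i\le n,\quad p\ge1 .
\ee

The equations \eqref{B} are now linear in the $A_i(p)$, and their solution is determined by $A_n(1)$. Indeed, for $p=r$ they read
\be\label{pp}
A_i(p)\big(C_{i,i+1}(p)-1\big)+A_{i+1}(p)\big(C_{i,i+1}(p)+1\big)=2\eps\eps_{[p]},
\ee
so that any one of $A_1(p),\dots,A_n(p)$ determines the others. For $p\ge2$, take $(i,j)=(n-1,n)$ and $r\in\{0,1\}$. The coefficient $C+D$ of $A_{n-1}(p)$ is a nonzero multiple of $1-t^2gq^{p-1}$, which does not vanish by \eqref{nz}.

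To write down the solution, put
\[
\beta_1=\sqrt{t_n/t_0},\qquad \beta_4=-\sqrt{t_0t_n},
\]
and let $\beta_2,\beta_3$ be the roots of a real quadratic with $\beta_1\beta_2\beta_3\beta_4=g$. With $y=t^{n-i}q^m$, consider
\be\label{A}
\begin{split}
A_i(2m)&=1-2\,\frac{(1-gq^{-1}y)(1-\beta_1\beta_4y)}{(1-\beta_1\beta_4)(1-gq^{-1}y^2)},\\
A_i(2m+1)&=1-2\,\frac{\beta_1(1-\beta_2\beta_4y)(1-\beta_3\beta_4y)}{(\beta_1-\beta_4)(1-gy^2)} .
\end{split}
\ee
In the first line $m\ge1$, and $q^{-1}y$ stands for $t^{n-i}q^{m-1}$. The denominators are nonzero by \eqref{nz}, and $\beta_2+\beta_3$ can be chosen so that $A_n(1)$ takes any given value.

The wall equations for \eqref{CD}, \eqref{A} are rational identities in the parameters, so it suffices to check them for generic values. The first line of \eqref{A} then also gives $A_n(0)=-1$. Let $\gamma^2=g/q$. For an affine function with integer coefficients put
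\be\label{chi}
\chi\Big(\sum_i n_ix_i-p\Big)=q^{p/2}\prod_i(t^{n-i}\gamma)^{n_i}.
\ee
The wall $x_i\pm x_j=2m$ has $u=\chi(x_i\pm x_j-2m)$, which proves \eqref{W3}. With $v=\chi(x_i-p)$, formulas \eqref{A} take the form
\be\label{Av}
A_i(p)=\frac{\eps_{[p]}(1+v^2)+\eta_{[p]}v}{1-v^2},\qquad
\eta_n=\frac{2(\gamma^2+\beta_1\beta_4)}{\gamma(1-\beta_1\beta_4)},\qquad
\eta_0=\frac{2\beta_1\beta_4(\beta_2+\beta_3)}{q^{1/2}\gamma(\beta_1-\beta_4)} .
\ee
Let $v'=\chi(x_j-r)$. The coefficients $C$ and $D$ in \eqref{B} have $u=vv'$ and $u=v/v'$. After clearing denominators, \eqref{B} becomes
\be\label{sep}
(v^{-1}-v)A_i(p)-\eps_{[p]}(v^{-1}+v)=(v'^{-1}-v')A_j(r)-\eps_{[p]}(v'^{-1}+v').
\ee
By \eqref{Av} both sides equal $\eta_{[p]}$. We have thus found all the solutions.

\begin{theorem}\label{thK}
Let $\Sigma=C_n$, $n\ge3$ and $t\ne1$. Up to inversion, the Verblunsky arrays are exactly the collections \eqref{CD}, \eqref{A} with $-1<q<1$ and real $\beta_2+\beta_3$, $\beta_2\beta_3$, all of whose entries are defined and lie in $(-1,1)$.
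\end{theorem}

The last condition holds in particular in the customary range
\be\label{range}
0<q<1,\qquad 0<t<1,\qquad |\beta_1|,\dots,|\beta_4|<1 .
\ee
For $C$ and $D$ this is because $u<t$. For $A$ it follows from \eqref{A} and from
\begin{align*}
1+A_i(2m)&=\frac{-2\beta_1\beta_4(1-y)(1-\beta_2\beta_3q^{-1}y)}{(1-\beta_1\beta_4)(1-gq^{-1}y^2)},\\
1+A_i(2m+1)&=\frac{-2\beta_4(1-\beta_1\beta_2y)(1-\beta_1\beta_3y)}{(\beta_1-\beta_4)(1-gy^2)} .
\end{align*}

\section{Connection to the DAHA and to the Koornwinder polynomials}

Take an array of the form \eqref{CD}, \eqref{A} with $qg\ne0$. Put $\tau=-\beta_2\beta_3/q$ and $\gamma=\tau^{1/2}t_n^{1/2}$. On Laurent polynomials in $X_1,\dots,X_n$, let $\pi_i$ exchange $X_i$ and $X_{i+1}$ for $0<i<n$. Let $\pi_n$ and $\pi_0$ be the substitutions $X_n\to1/X_n$ and $X_1\to q/X_1$. Noumi's operators \cite{Noumi} are
\begin{align*}
T_i&=t^{1/2}+t^{-1/2}\,\frac{1-tX_i/X_{i+1}}{1-X_i/X_{i+1}}\,(\pi_i-1),\qquad 0<i<n,\\
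T_n&=t_n^{1/2}+t_n^{-1/2}\,\frac{(1-\beta_1X_n)(1-\beta_4X_n)}{1-X_n^2}\,(\pi_n-1),\\
V&=\tau^{1/2}+\tau^{-1/2}\,\frac{(1-\beta_2/X_1)(1-\beta_3/X_1)}{1-q/X_1^2}\,(\pi_0-1).
\end{align*}
Together with the $X_i^{\pm1}$ they generate the polynomial representation of the DAHA of type $(C_n^\vee,C_n)$. Set
\[
\Omega=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,\qquad T_0=-X_1^{-1}\Omega^{-1},\qquad Y_1=\Omega V,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1}.
\]
We use the following facts from \cite[Sections 2--4]{Sahi}. The variables of that paper are our $-X_i$, and its $U_n$ is our $T_0$.

\medskip
(i) $T_0,\dots,T_n$ obey the relations of $H$. By the Bernstein decomposition \cite{Lus}, the map $\one\to1$ identifies $M$ with the space of Laurent polynomials.

\smallskip
(ii) The $Y_j$ commute with one another. The operator $T_i$ commutes with $Y_j$ for $j\ne i,i+1$, and with $Y_iY_{i+1}$ if $0<i<n$.

\smallskip
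(iii) For $Z_0=q^{1/2}Y_1$ and $Z_n=Y_n^{-1}$ one has
\be\label{Z}
Z_i^{-1}T_i^{-1}-T_iZ_i=\theta_i\quad(i=0,n),\qquad \theta_0=-\frac{\beta_2+\beta_3}{q^{1/2}\tau^{1/2}},\quad \theta_n=\tau^{1/2}-\tau^{-1/2}.
\ee

\noindent Comparison with \eqref{Av} shows that $\theta_i=\sigma_i\eta_i$. We now prove by induction that
\be\label{eig}
Y_jE_w=\chi(x_j\circ w)E_w,\qquad j=1,\dots,n .
\ee
For $E_w=1$ the eigenvalue is $t^{n-j}\gamma$, as required. Let $w<s_iw\in W^+$ and $\delta_i=t_i^{1/2}-t_i^{-1/2}$. By \eqref{rec}, $E_{s_iw}$ is proportional to $(T_i-\zeta)E_w$, where $\zeta=\sigma_i(a+\eps_i)$.

If $i=0$ or $i=n$, the function $(x_1-1)\circ w$, respectively $-x_n\circ w$, is negative on $\cA_w$ and vanishes on the wall being crossed. It therefore has the form $x_j-p$, and $Z_iE_w=vE_w$ with $v$ as in \eqref{Av}. That formula gives $\zeta(1-v^2)=\delta_i+\theta_iv$. Hence, by \eqref{Z} and $T_i=T_i^{-1}+\delta_i$,
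\[
Z_i^{-1}(T_i-\zeta)E_w=vT_iE_w+\Big(\theta_i+\frac{\delta_i-\zeta}v\Big)E_w=v\,(T_i-\zeta)E_w .
\]
If $0<i<n$, let $y_j$ be the eigenvalues of the $Y_j$ on $E_w$. The wall being crossed has $u=y_{i+1}/y_i$, so $\zeta=\delta_i/(1-u)$. From $Y_{i+1}T_i=T_i^{-1}Y_i$ we get
\[
Y_{i+1}(T_i-\zeta)E_w=y_iT_iE_w-(\delta_iy_i+\zeta y_{i+1})E_w=y_i(T_i-\zeta)E_w .
\]
In view of (ii), this proves \eqref{eig} for $s_iw$. The joint eigenfunctions of the $Y_j$ are by definition the nonsymmetric Koornwinder polynomials \cite{Sahi}.

It remains to identify the inner product. It is determined by the functional $L(f)=\langle f,\one\rangle$. The symmetrizer of the finite Hecke algebra is a symmetric projection onto the $W_0$-invariant Laurent polynomials and fixes $\one$. So $L$ is determined by its values on these.

By \eqref{eig}, $L$ is a left eigenvector of $\sum_j(Y_j+Y_j^{-1})$, with the eigenvalue that this operator has on $1$. On invariant polynomials the operator is an affine function of Koornwinder's difference operator \cite{Noumi}, \cite{Sahi}. The eigenvalue of the latter on the Koornwinder polynomial $P_\lambda$ is
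\[
\sum_i t^{i-1}(q^{-\lambda_i}-1)(1-gt^{2n-2i}q^{\lambda_i-1}).
\]
In the range \eqref{range} this is positive for $\lambda\ne0$, and so $L(P_\lambda)=0$. By the orthogonality relations of \cite{Koo}, $L$ is the normalized integral over the torus against
\be\label{Kw}
\prod_i\left|\frac{(X_i^2;q)_\infty}{(\beta_1X_i,\beta_2X_i,\beta_3X_i,\beta_4X_i;q)_\infty}\right|^2\
\prod_{i<j}\left|\frac{(X_iX_j,X_i/X_j;q)_\infty}{(tX_iX_j,tX_i/X_j;q)_\infty}\right|^2 .
\ee
The $E_w$ and the values of $L$ depend polynomially on the entries of the array. The cases $g=0$ and $q=0$ are therefore specializations of the generic one. Together with Theorem \ref{thK} this gives the following statement.

\begin{theorem}\label{thD}
Let $\Sigma=C_n$, $n\ge3$, $t\neq1$, and suppose that an invariant inner product has a CMV basis. Up to inversion, this basis consists of nonsymmetric Koornwinder polynomials with parameters $q,t,\beta_1,\dots,\beta_4$. If $qg\ne0$, the action of $H$ extends to the polynomial representation of the DAHA, in which the $Y_j$ are the diagonal operators \eqref{eig}. In the range \eqref{range}, the inner product is the one determined by the weight \eqref{Kw}.
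\end{theorem}

\section{Measures on the torus}

Let now $\Sigma=C_n$, $n\ge3$ and $t=1$. The braid relation between $T_{n-1}$ and $T_n$ then says that $R_n$ commutes with $R_{n-1}R_nR_{n-1}$, and similarly for $T_0$. So $H$ is the group algebra of $W$ whatever $t_0$ and $t_n$ may be, and we take $t_0=t_n=1$.

Attach the monomial $z^e$, $e\in\mathbb Z^n$, to the point $2e\in\Lambda$; then $W$ acts by permuting the monomials. The $R_i$ with $0<i<n$ are transpositions of the variables, $R_n$ inverts $z_n$, and $R_0f=z_1f(1/z_1,z_2,\dots)$. Translations act as multiplications by monomials. By Bochner's theorem, an invariant inner product thus comes from a $W_0$-invariant measure $\mu$ on the torus.

\subsection*{The arrays}
Equation \eqref{W3} with $\eps=0$ says that if two of $a_1,a_2,a_3$ are nonzero, then so is the third and $1/a_2=1/a_1+1/a_3$. The faces used in Section 3 now give
\[
-1/D_{ij}(m)=j-i+d_m,\qquad -1/C_{ij}(m)=2n-i-j+c_m,\qquad d_m,c_m\in\mathbb R\cup\{\infty\}.
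\]
They also give $d_{l+m}=d_l+d_m$ and $c_{l+m}=d_l+c_m$ whenever two terms of the equation are finite. By \eqref{B} with $r=0$,
\[
C_{in}(m)\big(1-A_i(2m)\big)=D_{in}(m)\big(1+A_i(2m)\big),
\]
so $c_m$ and $d_m$ are finite for the same $m$. If they never are, \eqref{pp} leaves
\be\label{prod}
C_{ij}(m)=D_{ij}(m)=0,\qquad A_i(p)=b_p,
\ee
for some sequence $b_p$ in $(-1,1)$.

Otherwise they are finite exactly for the multiples of some $N\ge1$. Since $D_{12}(N)\ne-1$ we have $d_N\neq0$, and we put $k=1/d_N$. For some real $\rho$,
\be\label{CD1}
D_{ij}(Nm)=\frac{-k}{m+k(j-i)},\qquad C_{ij}(Nm)=\frac{-k}{m+\rho+k(2n-i-j)},
\ee
and all other $C_{ij},D_{ij}$ vanish.

If $N\nmid p$, then \eqref{pp} shows that $A_i(p)=b_p$ does not depend on $i$. Equation \eqref{B} at $(x_{n-1},x_n)=(p+2N,p)$ gives $b_{p+2N}=b_p$. At $(2N-p,p)$, $0<p<N$, it gives $b_{2N-p}=-b_p$. Setting $b_p=0$ for $N\mid p$, we obtain an odd sequence of period $2N$, determined by $b_1,\dots,b_{N-1}$.

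For $N\mid p$ put $\ell_i(p)=p/N+\rho+2k(n-i)$. This is nonzero for $p>0$, because no $C_{j,j+1}(p)$ equals $\pm1$. If $p\equiv r\pmod{2N}$, the coefficients $C$ and $D$ in \eqref{B} are $-2k/(\ell_i(p)\pm\ell_j(r))$, and the equation becomes $\ell_i(p)A_i(p)=\ell_j(r)A_j(r)$. Recall that $A_n(0)=-1$. There are therefore real $\lambda_1,\lambda_2$ with $\rho=\lambda_1+\lambda_2+1$ such that
\be\label{A1}
A_i(p)=\begin{cases}-\rho/\ell_i(p),& p\equiv0\pmod{2N},\\ (\lambda_2-\lambda_1)/\ell_i(p),& p\equiv N\pmod{2N},\\ b_p,& N\nmid p .\end{cases}
\ee

We turn to the inequalities. The numbers $1/k+j$, $1\le j<n$, must avoid $[-1,1]$. For $k<0$ the first of them is less than $1$, so all of them are less than $-1$. Hence $k>-1/n$. Put $f_j=\lambda_1+1+jk$ and $f'_j=\lambda_2+1+jk$ for $0\le j<n$. The conditions on $A_n(2N)$, $C_{n-j,n-j+1}(N)$ and $A_{n-j}(N)$ are respectively
\[
f_0+f'_0>0,\qquad (f_{j-1}+f'_{j-1})(f_j+f'_j)>0,\qquad f_jf'_j>0 .
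\]
They force all $f_j,f'_j$ to be positive. Thus
\be\label{Sel}
k>-1/n,\qquad \lambda_1,\lambda_2>-1,\qquad \lambda_1,\lambda_2>-1-(n-1)k .
\ee
Conversely, \eqref{Sel} puts all entries in $(-1,1)$. Indeed, for the entries other than $0$ and $b_p$, each $1\pm a$ is, up to a factor $2$, a ratio of two numbers of the form $m+1+jk$ ($0\le j\le n$), $m+f_j$, $m+f_j'$ or $m+f_j+f'_{j'}$, with $m\ge0$.

The inequalities \eqref{Sel} are precisely the convergence conditions of Selberg's integral \cite[Chapter 8]{AAR}. They ensure that
\be\label{SW}
\mathcal W(y_1,\dots,y_n)=\prod_i(2-y_i)^{\lambda_1+1/2}(2+y_i)^{\lambda_2+1/2}\prod_{i<j}|y_i-y_j|^{2k}
\ee
is integrable on the torus when $y_i=z_i+1/z_i$. We now construct the measures in three steps.

\subsection*{The case $N=1$}
Assume first that $k,\lambda_1,\lambda_2>1$. In Sections 3 and 4 take
\[
t=q^k,\qquad \beta_1=q^{\lambda_2+1/2},\qquad \beta_4=-q^{\lambda_1+1/2},\qquad \beta_2=-\beta_3=q^{1/2},
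\]
and let $q\to1$. The entries \eqref{CD}, \eqref{A} tend to \eqref{CD1}, \eqref{A1}, and the matrix of $X_i$ in the CMV basis tends to that of $-1/z_i$. For $c\ge1$ one has $(X;q)_\infty/(q^cX;q)_\infty\to(1-X)^c$ uniformly on the circle \cite[Theorem 10.2.4]{AAR}. Hence \eqref{Kw} tends uniformly to \eqref{SW} with $y_i=z_i+1/z_i$. The limiting array therefore belongs to this weight, which is the Heckman--Opdam weight of type $BC_n$.

The wall equations are rational in $k,\lambda_1,\lambda_2$, so they hold on the whole convex set \eqref{Sel}. The moments defined by the array and the normalized moments of the weight are both real analytic on this set. They consequently agree on all of it.

\subsection*{Sieving}
This step is the multivariate form of a classical construction \cite{IL}, and it works for any $\Sigma$ when all $t_i=1$. Suppose that $\Sigma'=\{\alpha/N_\alpha\}$ is a root system, where the $N_\alpha$ are positive integers invariant under $W_0$. Let $W'=\Lambda'\rtimes W_0\subset W$ be its affine Weyl group and $\cA'\supset\cA$ its fundamental alcove. Suppose that a measure for $\Sigma'$ has a CMV basis $E'_{w'}$. Lift the measure to the torus of $\Sigma$, so that exponents in different classes modulo $\Lambda'$ are orthogonal.

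For $w\in W^+$ define $w'\in W'$ by $\cA_w\subset w'^{-1}\cA'$, and put
\[
\bar w=ww'^{-1},\qquad E_w=\bar wE'_{w'} .
\]
All exponents of $E_w$ lie in $\bar w\Lambda'=w(0)+\Lambda'$. If $v$ and $w$ give the same class, then $\bar v^{-1}\bar w\in W'$. The alcoves $\bar v^{-1}\cA$ and $\bar w^{-1}\cA$ both lie in the fundamental domain $\cA'$, so $\bar v=\bar w$. It follows that the $E_w$ are orthogonal.

Now let $w<sw\in W^+$. If the wall crossed is not a wall of $W'$, then $(sw)'=w'$ and $E_{sw}=R_sE_w$. If it is one, then $(sw)'=s'w'$ with $s'=\bar w^{-1}s\bar w$, and $\overline{sw}=\bar w$. In that case $E_{sw}=(R_s-a')E_w$, where $a'$ is the coefficient of this wall for $\Sigma'$. So the lifted measure has a CMV basis, and its array is that of $\Sigma'$ extended by zeros.

With $N_\alpha=N$ we conclude that \eqref{CD1}, \eqref{A1} with $b=0$ is the array of the weight \eqref{SW} with $y_i=z_i^N+z_i^{-N}$.

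\subsection*{The periodic coefficients}
Let $b_p\in(-1,1)$, $p\in\mathbb Z$, be an odd sequence, and put $r_p=\sqrt{1-b_p^2}$. Let $\omega$ be the probability measure on the circle with Verblunsky coefficients $b_1,b_2,\dots$. Denote by $\psi_e$, $e\in\mathbb Z$, its orthonormal CMV Laurent polynomial with leading monomial $z^e$. Relations \eqref{rec} in rank 1 can be written as
\be\label{psi}
\psi_e(1/z)=b_{2e}\psi_e+r_{2e}\psi_{-e},\qquad z\psi_e(1/z)=b_{1-2e}\psi_e+r_{1-2e}\psi_{1-e}.
\ee
The map $J:z^e\to\psi_e$ extends to a unitary operator from $L^2(d\theta/2\pi)$ onto $L^2(\omega)$.

Suppose that $b$ has period $2N$. By \eqref{psi}, the operator $\psi_e\to\psi_{e+N}+\psi_{e-N}$ commutes with both involutions, and hence with multiplication by $z$. It is therefore multiplication by
\be\label{Delta}
\Delta(z)=\psi_N(z)+\psi_{-N}(z),
\ee
a real polynomial of degree $N$ in $z+1/z$. This is an instance of the identity for periodic CMV matrices used in \cite{DKS}. Thus $J$ carries every Borel function of $z^N+z^{-N}$ to the same function of $\Delta$. In particular $\omega$ lives on the arcs $|\Delta|\le2$.

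It follows that $J_n=J^{\otimes n}$ is an isometry from the sieved measure of the previous step to
\be\label{mu}
d\mu=\mathrm{const}\cdot\mathcal W\big(\Delta(z_1),\dots,\Delta(z_n)\big)\,d\omega(z_1)\cdots d\omega(z_n).
\ee
Let $E_w$ be the CMV basis of the sieved measure. The vectors $J_nE_w$ are orthogonal for $\mu$, and $J_n$ commutes with $R_1,\dots,R_{n-1}$.

Let $s$ be $s_0$ or $s_n$, and suppose that the step $w<sw\in W^+$ crosses the wall $x_i=p$. Writing $w(0)=2e$, we have $p=1-2e_1$ or $p=2e_n$ respectively. All exponents of $E_w$ are congruent to $e$ modulo $N$, so \eqref{psi} gives
\[
R_sJ_nE_w=b_pJ_nE_w+r_pJ_nR_sE_w=(b_p+r_pa^0)J_nE_w+r_pJ_nE_{sw},
\]
where $a^0$ is the sieved coefficient. Now $a^0=0$ if $N\nmid p$, while $b_p=0$ and $r_p=1$ if $N\mid p$. So $b_p+r_pa^0$ is the entry \eqref{A1}. Hence the $J_nE_w$ are multiples of a CMV basis of $\mu$, with array \eqref{CD1}, \eqref{A1}.

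If one starts instead from the Haar measure, the $E_w$ are monomials and no periodicity is needed. The same computation shows that \eqref{prod} is the array of $\omega^{\otimes n}$. The classification is complete.

\begin{theorem}\label{thT}
Let $n\ge3$. A probability measure on the $n$-torus, invariant under permutations and inversions of the variables, has a CMV basis if and only if it is one of the following:

\smallskip
{\rm(i)} a product $\omega^{\otimes n}$, where $\omega$ is invariant under $z\to1/z$ and has infinite support;

\smallskip
{\rm(ii)} a measure \eqref{mu}, where $N\ge1$, the Verblunsky coefficients $b_p$ of $\omega$ form an odd sequence of period $2N$, and the parameters $k\ne0$, $\lambda_1$, $\lambda_2$ satisfy \eqref{Sel}.
\end{theorem}

In one variable, the measures (ii) arise from Jacobi measures by a polynomial mapping in the sense of \cite{GVA}. The simplest case beyond sieving is $N=2$, $b_1=b\ne0$. Formulas \eqref{psi} then give $\Delta=(z^2+z^{-2}-2b^2)/(1-b^2)$, and the support is $\{|\cos\theta_i|\ge|b|,\ i=1,\dots,n\}$.

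The family (ii) has $N+2$ parameters, all of which are recovered from finitely many entries of the array. The Koornwinder arrays have six. For $N\ge5$ a generic measure of type (ii) is therefore not a limiting case of the Koornwinder family.

\section{The other root systems}

The walls of $B_n$ are those of $C_n$ other than $x_i=p$ with $p$ odd. An array of type $B_n$, $n\ge3$, is thus the same thing as an array of type $C_n$ with $t_0=1$ and $A_i(p)=0$ for odd $p$. These are covered by Theorems \ref{thK} and \ref{thT}.

Let now $\Sigma$ be simply laced of rank at least 2, or of type $F_4$. Put $\nu_\alpha=1$ for all roots; for $F_4$ we also allow the choice $\nu_\alpha=2$ on the short roots and $\nu_\alpha=1$ on the long ones. The $\nu_\alpha\alpha$ form a root system, and we define integers $n_i(\alpha)$ by $\nu_\alpha\alpha=\sum_in_i(\alpha)\nu_{\alpha_i}\alpha_i$. Consider
\be\label{M}
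a(\alpha,m)=\eps_\alpha\,\frac{1+u}{1-u},\qquad u=q^{\nu_\alpha m}\prod_it_i^{n_i(\alpha)},\qquad -1<q<1,
\ee
and, when all $t_i=1$,
\be\label{HO}
a(\alpha,m)=\frac{-k_\alpha}{\nu_\alpha m/N+\sum_in_i(\alpha)k_{\alpha_i}}\quad\text{if }N\mid\nu_\alpha m,\qquad a(\alpha,m)=0\quad\text{otherwise}.
\ee
Here $k_\alpha$ is real and $W_0$-invariant, and $N$ is a positive integer divisible by every $\nu_\alpha$. An entry with $m\ge1$ is understood to vanish if $\eps_\alpha=0$ in \eqref{M}, or $k_\alpha=0$ in \eqref{HO}.

Both collections satisfy the wall equations. For \eqref{M}, equation \eqref{W3} holds because $u$ is multiplicative. Equation \eqref{W4} follows from \eqref{sep}: the short roots have entries of the form \eqref{Av}, with $v=u$, $\eta=2\eps_\alpha$ for the first choice of $\nu$, and with $v^2=u$, $\eta=0$ for the second.

For \eqref{HO}, recall that $F$ is a sum of products of entries on adjacent walls. If two adjacent walls through a face satisfy $N\mid\nu_\alpha m$, then all of them do, and the equation follows from the additivity of the denominators as in Section 5. Otherwise every product vanishes. We show next that there are no other solutions.

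Let $\Sigma$ be simply laced. Every positive root is reached from a simple root by adding simple roots one at a time, and adjacent simple roots $\alpha_i,\alpha_j$ are both one step away from $\alpha_i+\alpha_j$. The faces on the boundary of the chamber therefore give $u(\alpha,m)=t^{\mathrm{ht}\,\alpha}d_m$ if $t\ne1$, and $-1/a(\alpha,m)=\mathrm{ht}\,\alpha+d_m$ if $t=1$. The faces $\{\alpha_i=l,\ \alpha_j=m\}$ impose on $d_m$ the relations solved in Sections 3 and 5. This yields \eqref{M} or \eqref{HO}, up to inversion.

Let $\Sigma=F_4$. The roots $\alpha_1,\alpha_2$ are long, with parameters $t,\eps$, and $\alpha_3,\alpha_4$ are short, with parameters $t',\eps'$. An admissible face of a standard parabolic subsystem is also admissible for $\Sigma$. So the roots spanned by $\alpha_1,\alpha_2,\alpha_3$ carry an array of type $B_3$, in which $a(\alpha_3,m)=A_3(2m)$. Those spanned by $\alpha_3,\alpha_4$ carry an array of type $A_2$. By the simply laced case,
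\be\label{short}
a(\alpha_3,m)=\eps'\,\frac{1+t'q'^m}{1-t'q'^m}\quad(t'\ne1),\qquad\text{or}\qquad a(\alpha_3,N'm)=\frac{-k'}{m+k'}\quad(t'=1),
\ee
with the other $a(\alpha_3,m)$ equal to zero in the second case. We compare this with the three possible forms of the $B_3$ array.

\medskip
(i) Let $t\ne1$. If $q\neq0$, then \eqref{A} gives
\[
a(\alpha_3,m)-\eps'=\frac{2q^m\big(\gamma^2-t'+\gamma^2(t'-1)q^m\big)}{(1+t')(1-\gamma^2q^{2m})},\qquad\gamma^2=g/q .
\]
The behavior as $m\to\infty$ is compatible with \eqref{short} only if $\gamma^2=t'^2$ or $\gamma^2=t'$. These are the restrictions of \eqref{M} for the two choices of $\nu$. If $q=0$, then $a(\alpha_3,m)=\eps'$ for $m\ge2$, hence also for $m=1$ by \eqref{short}. This forces $g=0$, which is again \eqref{M}.

\smallskip
(ii) Let $t=1$ and let the $B_3$ array be \eqref{prod}. By \eqref{short} it is, up to inversion, the restriction of \eqref{M}, or of \eqref{HO} with $k_\alpha=0$ on the long roots.

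\smallskip
(iii) Let $t=1$ and let the $B_3$ array be \eqref{CD1}, \eqref{A1}. Then $a(\alpha_3,Nm)\to0$, so $t'=1$. Hence $a(\alpha_3,m)\to0$, and all $b_p$ vanish. If $\lambda_1=\lambda_2$, which is automatic for odd $N$, we have \eqref{HO} with the first choice of $\nu$ and $k'=\rho/2$. Otherwise $N'=N/2$, and the behavior as $m\to\infty$ forces $\lambda_1-\lambda_2=\rho=k'$. This is \eqref{HO} with the second choice of $\nu$.

\medskip
It remains to see that the $B_3$ array determines all the other entries. We denote a root by its four coefficients. The boundary faces with $h=3$ relate bijectively the entries of a given level $m$ within each of the triples
\begin{gather*}
\{0010,0001,0011\},\quad\{0110,0111,0121\},\quad\{1110,1111,1121\},\\
\{0122,1122,1222\},\quad\{1221,1231,1232\},\quad\{1242,1342,2342\}.
\end{gather*}
These contain all positive roots outside $B_3$, and each of the first three contains a root of $B_3$. On a boundary face with $h=4$, equation \eqref{W4} reads $a_3(a_2-1)+a_1(a_2+1)=2\eps\eps'$ and determines $a_3$. The faces
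\[
\{\alpha_4=0,\ 0120=m\},\qquad\{\alpha_3=0,\ 1222=m\},\qquad\{\alpha_2=0,\ 1121=m\}
\]
give in this way $a(0122,m)$; then $a(1242,m)$ in terms of $a(1232,m)$; and $a(1221,m)$ in terms of $a(2342,2m)$. It therefore suffices to determine $a(1242,m)$ for large $m$.

In case (ii), the first two of these faces give $a(0122,m)=a(1242,m)=0$ at once. In the other cases we use the face $\{1120=l,\ 0122=l'\}$. It meets the open chamber for all $l,l'\ge1$ and gives
\[
a(1242,l+l')\,(a+a')=aa'+\eps^2,\qquad a=a(1120,l),\quad a'=a(0122,l').
\]
In case (i), $a+a'\to2\eps\neq0$ as $l,l'\to\infty$. In case (iii), take $l,l'$ large with $N\mid l$; then $a\ne0$ and $aa'\ge0$.

Every step above solves a wall equation for one entry whose coefficient is nonzero. The collections \eqref{M}, \eqref{HO} satisfy the same equations identically in their parameters. The member singled out by (i)--(iii) is therefore finite on each wall and agrees there with the given array. We have proved the following.

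\begin{theorem}\label{thO}
Let $\Sigma$ be simply laced of rank at least $2$, or of type $F_4$. Up to inversion, the Verblunsky arrays are exactly the collections \eqref{M} and \eqref{HO} all of whose entries with $m\ge1$ are defined and lie in $(-1,1)$.
\end{theorem}

Both families are easily recognized. For \eqref{M}, the operator $R_s-a$ in \eqref{rec} is proportional to $T_s+t_s^{-1/2}(1-t_s)/(1-u)$. This is Cherednik's recursion for the nonsymmetric Macdonald polynomials \cite{Cher}, \cite{Mac}, \cite{RY}. The two choices of $\nu$ correspond to the two affine root systems of type $F_4$.

For \eqref{HO} with $N=1$, \eqref{rec} is the recursion of \cite{Sahi2} for the nonsymmetric Heckman--Opdam polynomials \cite{Opdam}. The general case is obtained by sieving with $N_\alpha=N/\nu_\alpha$. For $k_\alpha\ge0$ the weight is thus
\[
\prod_{\alpha>0}\big|1-e^{N_\alpha\alpha^\vee}\big|^{2k_\alpha}.
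\]

\section{The cases of rank 1 and 2}

In rank 1 there are no wall equations, and Theorem \ref{thV} is Verblunsky's theorem for real coefficients. The numbers $A_1(p)$ in \eqref{A} with $n=1$ are the coefficients $a_{p-1}$ found in \cite{TVZ}. The computation of Section 4 applies to them unchanged. With $G=q^{1/2}T_0Y_1$ one has
\[
T_0\,T_1\,V\,G^{-1}=q^{-1/2},
\]
and each of the four factors obeys a quadratic relation. After multiplying each factor by $i$, this is the presentation of the DAHA used in \cite{TVZ}. By \eqref{eig}, the tridiagonalizing basis of that paper consists of the nonsymmetric Askey--Wilson polynomials. They become the circle analogs of the Askey--Wilson polynomials when the module $M$ is written in the variable $z=R_0R_1$ instead of $X$.

The hypothesis $n\ge3$ in Theorems \ref{thK}--\ref{thT} cannot be dropped. For $C_2$ there are no faces with $h=3$. If $t_0=t_2=1$, then \eqref{B} is solved, for any $t$, by
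\[
A_i(p)=0\quad(p\ge1),\qquad C_{12}(m)=D_{12}(m)\quad(m\ge1),
\]
with an arbitrary sequence $C_{12}(m)$ in $(-1,1)$. The homogeneous equation \eqref{B} is a discrete relative of the functional equation of type $B_2$ in \cite{BFV}, which has elliptic solutions. We have not classified the arrays of types $C_2$ and $G_2$.

\section{Conclusions}

The results can be summarized as follows.
\begin{enumerate}
\item[(i)] An invariant inner product has a CMV basis exactly when it is described by Verblunsky coefficients on the walls of $W$ that satisfy \eqref{W3} and \eqref{W4}.
\item[(ii)] In type $C_n$ with $n\ge3$ and $t\ne1$, the free sequence of coefficients of rank 1 collapses to the Koornwinder parameters. The DAHA and its eigenvalue equations follow from orthogonality.
\item[(iii)] For $t=1$ and $n\ge3$, the only measures are the products and the family \eqref{mu}. The range of parameters allowed by positivity is the range of convergence of Selberg's integral.
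\item[(iv)] In the simply laced types of rank at least 2 and in type $F_4$, only the Macdonald and the sieved Heckman--Opdam polynomials occur.
\end{enumerate}
Some questions are left open.
\begin{enumerate}
\item[(i)] What are all the Verblunsky arrays of types $C_2$ and $G_2$?
\item[(ii)] Our hypothesis concerns the Bruhat order on all Laurent polynomials. Is there a comparable converse for symmetric polynomials and the dominance order?
\item[(iii)] For $b=0$ and $n=1$, the polynomials of the measure \eqref{mu} satisfy an eigenvalue equation of Dunkl type \cite{VZ2}. What form does it take for general $b$ and $n$?
\item[(iv)] Measures that are not invariant under inversions would correspond to complex Verblunsky coefficients. Which of them have a CMV basis?
\end{enumerate}

\end{document}
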